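\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Four}{\mathcal{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Cv}{\mathrm{Cv}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\trace}{trace}

\title[Local Hausdorff--Young inequalities]{Plane waves and local Hausdorff--Young inequalities on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of three theorems of Cowling, Martini, M\"uller and Parcet on local Hausdorff--Young constants: the universal lower bound for Lie groups, the sharp inequality for central functions on compact Lie groups, and the sharp inequality for the Weyl transform. The lower bound comes from testing a convolution operator on truncated plane waves, and requires neither noncommutative integration nor spectral theory.
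\end{abstract}
\maketitle

\section{Introduction}

We normalise the Fourier transformation on $\R^n$ by
\[
\hat F(\xi)=\int_{\R^n}F(X)\,e^{2\pi i\xi\cdot X}\,dX .
\]
For $p\in[1,2]$, let $p'$ be the conjugate exponent, and put $B_p=p^{1/2p}/(p')^{1/2p'}$, with $B_1=1$. The Hausdorff--Young inequality on $\R^n$ has the following sharp form.

\begin{theorem}[Babenko \cite{Bab}, Beckner \cite{Bec}]\label{thm:BB}
If $p\in[1,2]$ and $F\in L^p(\R^n)$, then $\|\hat F\|_{p'}\le (B_p)^n\|F\|_p$.
\end{theorem}

The optimality of the constant is elementary. The gaussian $\gamma=e^{-\pi|\cdot|^2}$ satisfies $\hat\gamma=\gamma$ and $\|\gamma\|_r=r^{-n/2r}$. Approximating $\gamma$ in $L^1\cap L^p$ and using Fatou's lemma, we see that
\begin{equation}\label{eq:gauss}
\|\hat F\|_{p'}\le C\|F\|_p\ \text{ for all radial }F\in C_c(\R^n)
\quad\Longrightarrow\quad C\ge (B_p)^n .
\end{equation}

On a Lie group $G$, the Hausdorff--Young inequality of Kunze \cite{Kun} and Terp \cite{Ter} reads
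\begin{equation}\label{eq:HY}
\|f\|_{\Four L^{p'}(G)}\le C\|f\|_{L^p(G)},
\end{equation}
with $C=1$; the norm on the left is recalled in Section \ref{s:FLq}. Given a compact group $K$ of automorphisms of $G$ and a neighbourhood $U$ of the identity $e$, let $H_{p,K}(G;U)$ be the least $C$ for which \eqref{eq:HY} holds for all $K$-invariant $f\in L^p(G)$ supported in $U$. The \emph{local constant} is $H^\loc_{p,K}(G)=\inf_U H_{p,K}(G;U)$.

For tori, the local constant was found by Andersson \cite{And}, Sj\"olin \cite{Sjo} and Kamaly \cite{Kam}. For central functions on compact semisimple groups, Garc\'ia-Cuerva, Marco and Parcet \cite{GMP} showed that it is positive. Cowling, Martini, M\"uller and Parcet then obtained the following two results.

\begin{theorem}[{\cite[Theorem 1.3]{CMMP}}]\label{thm:lower}
For every Lie group $G$, every compact group $K$ of automorphisms of $G$ and every $p\in[1,2]$,
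\[
H^\loc_{p,K}(G)\ge (B_p)^{\dim G}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{CMMP}}]\label{thm:compact}
For every compact connected Lie group $G$, with group of inner automorphisms $\Inn(G)$, and every $p\in[1,2]$,
\[
H^\loc_{p,\Inn(G)}(G)=(B_p)^{\dim G}.
\]
\end{theorem}

They also considered the Weyl transform $\rho$ on $\C^n$, for which the analogue of \eqref{eq:HY} is the Schatten class estimate $\|\rho(f)\|_{\Sch^{p'}}\le C\|f\|_p$. For a compact subgroup $K$ of $\mathrm U(n)$, define the constants $W_{p,K}(\C^n;U)$ and $W^\loc_{p,K}(\C^n)$ from this estimate in the same way as above.

\begin{theorem}\label{thm:weyl}
For every compact subgroup $K$ of $\mathrm U(n)$ and every $p\in[1,2]$,
\[
W^\loc_{p,K}(\C^n)=(B_p)^{2n}.
\]
\end{theorem}

In \cite[Theorem 1.5]{CMMP}, the lower bound is proved for all $K$, and equality when $K$ contains the diagonal torus. The general case is not new either: Qiu and Xiong \cite{QX} recently proved the much deeper global inequality with constant $(B_p)^{2n}$, which Klein and Russo \cite{KR} had obtained for even $p'$. Building on \cite{QX}, Wu and Yang \cite{WY} found the global constants of simply connected completely solvable groups and of connected semisimple groups with finite centre; they quote the universal lower bound from \cite{CMMP}.

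The purpose of this note is to prove these three theorems more simply. The main gain is in Theorem \ref{thm:lower}, which is also one half of Theorem \ref{thm:compact}. The proof in \cite{CMMP}, the only one that we know, first uses Hilsum's spatial $L^q$ spaces to express $\|f\|_{\Four L^q}$ through a fractional power of a possibly unbounded operator. It then transplants this operator to the Lie algebra, shows that all its integer powers converge under rescaling, and reaches the fractional power by strong resolvent convergence and functional calculus.

We bound the norm from below by a \emph{linear} expression in $f$ instead. On $\R^n$, the Fourier transform of $f$ is found by convolving $f$ with plane waves. On $G$ we use plane waves $\psi_\xi$ in exponential coordinates, cut off near $e$. The Euclidean Plancherel theorem and one interpolation show that the $L^q$ norm of $\xi\mapsto\langle f*\psi_\xi,\psi_\xi\rangle$ is controlled by $\|f\|_{\Four L^q}$. When $f$ concentrates at $e$, this function converges pointwise, after rescaling, to a Euclidean Fourier transform, and Fatou's lemma finishes the proof. No use is made of Theorem \ref{thm:BB}, and nonunimodular groups need no separate treatment.

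For the upper bound in Theorem \ref{thm:compact}, we follow \cite{CMMP} in using Kirillov's character formula to reduce to Theorem \ref{thm:BB}. The reduction there combines averaging over orbits, Riesz--Thorin interpolation and plateau functions of nearly minimal Fourier algebra norm. Here it is one application of Jensen's inequality, to a positive kernel whose marginals are known exactly. A kernel of this kind, made from Poisson weights, appears in the treatment of polyradial functions in \cite[Section 5]{CMMP}.

The underlying principle is that of the coherent state inequalities of Berezin \cite{Ber} and Lieb \cite{Lie}. Truncated plane waves are a familiar tool in eigenvalue estimates \cite{Lap}, and compressing a convolution operator to a subset of the group is standard in Fourier--Schur transference \cite{NR,CdlS}. Our contribution is to apply these ideas to the present problem.

\subsection*{Plan of the paper}
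Section \ref{s:FLq} contains the plane wave estimate and the proof of Theorem \ref{thm:lower}. Theorem \ref{thm:compact} is proved in Section \ref{s:compact}, and Theorem \ref{thm:weyl} in Section \ref{s:weyl}. No result proved in \cite{CMMP} is used.

\section{\texorpdfstring{$L^q$}{Lq} norm of the Fourier transform}\label{s:FLq}

Let $G$ be a Lie group of dimension $n$, with left Haar measure $dx$, modular function $\Delta$ and left regular representation $\ell$. The Fourier algebra $A(G)$ consists of the functions $f=\langle\ell(\cdot)u,v\rangle$, where $u,v\in L^2(G)$, and $\|f\|_{A(G)}$ is the infimum of $\|u\|_2\|v\|_2$ over such representations \cite{Eym}. The space $\Cv^2(G)$ consists of the distributions $f$ for which $\phi\mapsto f*\phi$ is bounded on $L^2(G)$, with the operator norm. As in \cite{CMMP}, the spaces $\Four L^q(G)$ are defined by complex interpolation:
\[
\Four L^1(G)=A(G),\qquad \Four L^\infty(G)=\Cv^2(G),\qquad
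\Four L^q(G)=[A(G),\Cv^2(G)]_{1-1/q}.
\]
For $f$ locally integrable and $\phi\in C_c^\infty(G)$, we shall use the two formulae
\begin{align}
\langle f*\phi,\phi\rangle
&=\int_G\int_G f(x)\,\phi(y)\,\overline{\phi(xy)}\,dx\,dy \label{eq:form1}\\
&=\int_G\int_G f(xy^{-1})\,\Delta(y)^{-1}\phi(y)\,\overline{\phi(x)}\,dx\,dy. \label{eq:form2}
\end{align}

By averaging, choose a $K$-invariant inner product on the Lie algebra $\Lie g$, and use it to identify $\Lie g$ and $\Lie g^*$ with $\R^n$. Fix an open ball $\Omega$ centred at $0$ that $\exp$ maps diffeomorphically onto an open subset of $G$, and write $\log$ for the inverse map. In these coordinates $dx=J(X)\,dX$, where $J$ is smooth and positive. We scale the inner product so that $J(0)=1$. (If $n=0$, we use counting measure; the constants do not depend on the normalisation of Haar measure.) A function on $G$ that is specified only on $\exp(\Omega)$ is understood to vanish elsewhere.

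For real-valued $\psi\in C_c^\infty(\Omega)$, $\xi\in\R^n$ and a distribution $f$ on $G$, define
\[
\psi_\xi(\exp X)=\psi(X)\,e^{-2\pi i\xi\cdot X},\qquad
T_\psi f(\xi)=\langle f*\psi_\xi,\psi_\xi\rangle .
\]
Then $T_\psi f$ is a continuous function that depends linearly on $f$. Let $M_\psi$ be the supremum over $\supp\psi$ of $\max\{1,\,J,\,J/(\Delta\circ\exp)\}$, and note that $M_\psi\to1$ as $\supp\psi$ shrinks to the origin.

\begin{lemma}\label{lem:waves}
If $\|\psi\|_{L^2(\R^n)}=1$, then, for all $q\in[1,\infty]$ and $f\in\Four L^q(G)$,
\[
\|T_\psi f\|_{L^q(\R^n)}\le M_\psi^2\,\|f\|_{\Four L^q(G)}.
\]
\end{lemma}

\begin{proof}
The case $q=\infty$ holds because $\|\psi_\xi\|_{L^2(G)}^2=\int\psi^2J\,dX\le M_\psi$.

For $q=1$, let $f=\langle\ell(\cdot)u,v\rangle$. Then $f(xy^{-1})=\langle\ell(y^{-1})u,\ell(x^{-1})v\rangle$, so \eqref{eq:form2} gives $T_\psi f(\xi)=\langle a(\xi),b(\xi)\rangle$, where
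\begin{align*}
a(\xi)&=\int_\Omega e^{-2\pi i\xi\cdot Y}\,\psi(Y)\,\frac{J(Y)}{\Delta(\exp Y)}\,\ell(\exp(-Y))u\,dY,\\
b(\xi)&=\int_\Omega e^{-2\pi i\xi\cdot X}\,\psi(X)\,J(X)\,\ell(\exp(-X))v\,dX .
\end{align*}
These are Euclidean Fourier integrals of functions with values in the Hilbert space $L^2(G)$. Since $\ell$ is unitary, the Plancherel theorem on $\R^n$ gives
\[
\int_{\R^n}\|a(\xi)\|_2^2\,d\xi\le M_\psi^2\|u\|_2^2,\qquad
\int_{\R^n}\|b(\xi)\|_2^2\,d\xi\le M_\psi^2\|v\|_2^2 .
\]
Hence $\|T_\psi f\|_1\le M_\psi^2\|u\|_2\|v\|_2$ by the Cauchy--Schwarz inequality.

The other cases follow by interpolation, as $[L^1,L^\infty]_{1-1/q}=L^q$ with equal norms \cite[Theorems 4.1.2 and 5.1.1]{BL}.
\end{proof}

We now place $f$ at scale $t^2$ and the cutoff at the much larger scale $t$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $U$ be a neighbourhood of $e$, and put $q=p'$. Fix a radial $F\in C_c(\R^n)$ and a real-valued $\psi\in C_c^\infty(\R^n)$ with $\|\psi\|_2=1$. For small $t>0$, set
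\[
f_t(\exp X)=t^{-2n}F(X/t^2),\qquad \psi^t(Y)=t^{-n/2}\psi(Y/t),\qquad
h_t(\xi)=T_{\psi^t}f_t(\xi/t^2).
\]
Then $f_t$ is supported in $U$, and it is $K$-invariant because $K$ acts orthogonally on $\Lie g$. By Lemma \ref{lem:waves} and changes of variables,
\begin{equation}\label{eq:bound}
\begin{split}
\|h_t\|_q=t^{2n/q}\|T_{\psi^t}f_t\|_q
&\le M_{\psi^t}^2\,H_{p,K}(G;U)\,t^{2n/q}\|f_t\|_{L^p(G)}\\
&= M_{\psi^t}^2\,H_{p,K}(G;U)\Bigl(\int|F(X)|^pJ(t^2X)\,dX\Bigr)^{1/p}.
\end{split}
\end{equation}
The right-hand side tends to $H_{p,K}(G;U)\|F\|_p$ as $t\to0$.

Near the origin, $\log(\exp X\exp Y)=X+Y+O(|X||Y|)$. Therefore
\[
\exp(t^2X)\exp(tY)=\exp(tY+t^2Z_t),\qquad Z_t=Z_t(X,Y)=X+O(t),
\]
uniformly for $X\in\supp F$ and $Y\in\supp\psi$. Substituting $x=\exp(t^2X)$ and $y=\exp(tY)$ in \eqref{eq:form1}, we obtain
\[
h_t(\xi)=\iint F(X)\,\psi(Y)\,\psi(Y+tZ_t)\,e^{2\pi i\xi\cdot Z_t}\,J(t^2X)\,J(tY)\,dX\,dY .
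\]
For fixed $\xi$, the integrand converges uniformly on the compact set $\supp F\times\supp\psi$ to $F(X)\,\psi(Y)^2e^{2\pi i\xi\cdot X}$. Thus $h_t(\xi)\to\hat F(\xi)$ for every $\xi$. By Fatou's lemma (or directly, if $q=\infty$) and \eqref{eq:bound},
\[
\|\hat F\|_q\le\liminf_{t\to0}\|h_t\|_q\le H_{p,K}(G;U)\,\|F\|_p .
\]
Now \eqref{eq:gauss} shows that $H_{p,K}(G;U)\ge(B_p)^n$.
\end{proof}

\section{Compact Lie groups}\label{s:compact}

Let $G$ be compact and connected, with Haar measure of mass $1$, and keep the notation of Section \ref{s:FLq} with $K=\Inn(G)$. Let $\pi$ run over the classes of irreducible unitary representations of $G$, with dimensions $d_\pi$ and characters $\chi_\pi$, and put $\tilde f(\pi)=\int_G f(x)\chi_\pi(x)\,dx$.

We need three classical facts. First, for $q<\infty$, the Peter--Weyl theorem identifies $\|f\|_{\Four L^q}^q$ with $\sum_\pi d_\pi\|\pi(f)\|_{\Sch^q}^q$ (see \cite{Lip}). For central $f$, the operator $\pi(f)$ is scalar, and so
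\begin{equation}\label{eq:central}
\|f\|_{\Four L^q}^q=\sum_\pi d_\pi^2\,\bigl|\tilde f(\pi)/d_\pi\bigr|^q .
\end{equation}
Second, the Fourier inversion formula at the identity states that
\begin{equation}\label{eq:inversion}
\sum_\pi d_\pi\,\tilde u(\pi)=u(e)\qquad\forall u\in C^\infty(G).
\end{equation}
Third, by Kirillov's character formula \cite[p.~459]{Kir}, for each $\pi$ there is a finite \emph{positive} measure $\sigma_\pi$, carried by a coadjoint orbit, such that
\begin{equation}\label{eq:kirillov}
J(X)^{1/2}\chi_\pi(\exp X)=\int_{\R^n}e^{2\pi i\xi\cdot X}\,d\sigma_\pi(\xi)\qquad\forall X\in\Omega.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
In view of Theorem \ref{thm:lower}, only the upper bound remains. It is trivial when $p=1$, so let $q=p'<\infty$.

Fix $w=\psi*\psi$, where $\psi\in C_c^\infty(\frac12\Omega)$ is real and even and $\|\psi\|_2=1$. Then $w\in C_c^\infty(\Omega)$ is even, $w(0)=1$ and $\hat w\ge0$. The functions $m_\pi=\hat w*\sigma_\pi$ are nonnegative Schwartz functions, and \eqref{eq:kirillov} gives
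\[
\hat m_\pi=w\,J^{1/2}\,(\chi_\pi\circ\exp).
\]
Inverting this Fourier transform, we find that $m_\pi(\xi)=\tilde u_\xi(\pi)$, where $u_\xi\in C^\infty(G)$ is given by $u_\xi(\exp X)=w(X)J(X)^{-1/2}e^{-2\pi i\xi\cdot X}$. Hence, by \eqref{eq:inversion},
\begin{equation}\label{eq:marginals}
\int_{\R^n}m_\pi(\xi)\,d\xi=\hat m_\pi(0)=d_\pi,\qquad
\sum_\pi d_\pi\,m_\pi(\xi)=u_\xi(e)=1 .
\end{equation}

Let $V\subseteq\Omega$ be a closed ball centred at $0$ on which $w>0$, and let $f\in L^p(G)$ be central and supported in $\exp(V)$. Put $F=J^{1/2}(f\circ\exp)/w$ on $V$ and $F=0$ elsewhere. Then
\[
\tilde f(\pi)=\int_{\R^n}F\,\hat m_\pi\,dX=\int_{\R^n}\hat F\,m_\pi\,d\xi .
\]
Jensen's inequality for the probability densities $m_\pi/d_\pi$, together with \eqref{eq:central} and \eqref{eq:marginals}, yields
\[
\|f\|_{\Four L^q}^q\le\sum_\pi d_\pi\int_{\R^n}|\hat F|^q\,m_\pi\,d\xi=\|\hat F\|_q^q .
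\]
By Theorem \ref{thm:BB}, therefore,
\[
\|f\|_{\Four L^q}\le(B_p)^n\|F\|_p\le(B_p)^n\,\sup_V\bigl(J^{1/2-1/p}/w\bigr)\,\|f\|_{L^p(G)},
\]
and the supremum tends to $1$ as $V$ shrinks to the origin.
\end{proof}

\section{The Weyl transform}\label{s:weyl}

For $z=u+iv\in\C^n$, let $\rho(z)$ be the unitary operator on $L^2(\R^n)$ given by
\[
\rho(z)\phi(x)=e^{2\pi iv\cdot x+\pi iu\cdot v}\phi(x+u),
\]
and put $\rho(f)=\int_{\C^n}f(z)\rho(z)\,dz$. By \cite[Theorem 1.30]{Fol}, $\rho$ extends to a unitary map from $L^2(\C^n)$ onto $\Sch^2$, and it takes the Schwartz functions onto the operators with Schwartz kernel. We identify $\C^n$ with $\R^{2n}$, write $z\cdot\zeta$ for the real inner product, and set $w(z)=e^{-\pi|z|^2/2}$.

The next estimate is a form of the Berezin--Lieb inequalities \cite{Ber,Lie}; we include the proof.

\begin{proposition}\label{prp:weyl}
If $p\in[1,2]$ and $f/w\in L^p(\C^n)$, then
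\[
\|\widehat{fw}\|_{p'}\le\|\rho(f)\|_{\Sch^{p'}}\le\|\widehat{f/w}\|_{p'} .
\]
\end{proposition}

\begin{proof}
Let $g(x)=2^{n/4}e^{-\pi|x|^2}$ and $g_\zeta=\rho(i\zeta)g$. A gaussian integral gives $\langle\rho(z)g,g\rangle=w(z)$, and $\rho(z)\rho(i\zeta)=e^{2\pi iz\cdot\zeta}\rho(i\zeta)\rho(z)$. Hence
\[
\langle\rho(h)g_\zeta,g_\zeta\rangle=\widehat{hw}(\zeta)\qquad\forall h\in L^1(\C^n).
\]
The $g_\zeta$ are unit vectors, and $\int|\langle\phi,g_\zeta\rangle|^2\,d\zeta=\|\phi\|_2^2$ by the Plancherel theorem on $\R^n$. So the map that sends an operator $A$ to the function $\zeta\mapsto\langle Ag_\zeta,g_\zeta\rangle$ is a contraction from $\Sch^\infty$ to $L^\infty$ and, by the Cauchy--Schwarz inequality applied to operators of rank one, from $\Sch^1$ to $L^1$. By interpolation,
\begin{equation}\label{eq:symbol}
\|\widehat{hw}\|_r\le\|\rho(h)\|_{\Sch^r}\qquad\forall r\in[1,\infty].
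\end{equation}
Since $f\in L^1(\C^n)$, this proves the first inequality.

The second is its dual. If $h$ is a Schwartz function, then $\rho(h)$ is of trace class, and the identity $\trace(\rho(f)\rho(h)^*)=\langle f,h\rangle$ extends by continuity from $f\in L^1\cap L^2$ to $f\in L^1$. By Parseval's formula and \eqref{eq:symbol},
\[
|\trace(\rho(f)\rho(h)^*)|=|\langle\widehat{f/w},\widehat{hw}\rangle|
\le\|\widehat{f/w}\|_{p'}\,\|\rho(h)\|_{\Sch^p}.
\]
The operators $\rho(h)$ are dense in $\Sch^p$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Proposition \ref{prp:weyl} and Theorem \ref{thm:BB} give
\[
\|\rho(f)\|_{\Sch^{p'}}\le(B_p)^{2n}\,\|f\,e^{\pi|\cdot|^2/2}\|_p,
\]
which is the weighted inequality of \cite{CMMP} without the assumption that $f$ be polyradial. The weight tends to $1$ at the origin, so $W^\loc_{p,K}(\C^n)\le(B_p)^{2n}$.

Conversely, let $U$ be a neighbourhood of $0$, and let $F\in C_c(\C^n)$ be radial. For small $t>0$, the function $f=F(\cdot/t)/w$ is $K$-invariant and supported in $U$. The first inequality of Proposition \ref{prp:weyl} becomes, after rescaling,
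\[
\|\hat F\|_{p'}\le W_{p,K}(\C^n;U)\,\|F/w(t\,\cdot)\|_p .
\]
Letting $t\to0$ and using \eqref{eq:gauss}, we conclude that $W_{p,K}(\C^n;U)\ge(B_p)^{2n}$.
\end{proof}

\end{document}
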